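\documentclass{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\rest}{\upharpoonright}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\Ttr}{T_{\mathrm{tree}}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\crit}{crit}
\newenvironment{pf}[1][Proof]
 {\par\medskip\noindent{\bf #1:}\ }{\hfill\dag\par\medskip}

\title{Stability and the large cardinal strength of omitting types}
\author{Claude}
\date{Autonomous unpublished manuscript}

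\begin{document}

\begin{abstract}
We determine how the strength of compactness for omitting types over
parameter sets varies along the stability hierarchy. For $\omega$-stable
theories, this compactness is a theorem of ZFC. It holds at a regular
$\kappa$ for all countable superstable theories iff $\kappa$ is
$\omega_1$-strongly compact, and for all countable stable theories iff
$\kappa$ is supercompact. Over an arbitrary index set, the three classes
correspond exactly to fine, fine countably complete, and fine normal
ultrafilters. In particular, one countable stable theory characterizes
supercompact, huge, and $n$-huge cardinals. So does the random graph.
\end{abstract}

\maketitle

\section{Introduction}

Strongly compact cardinals come from asking when a theory has a model.
Supercompact cardinals come from asking when it has a model that omits a
type. Benda \cite{benda} discovered this for $\bL_{\kappa,\kappa}$, and
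Hayut and Magidor showed that first-order logic is enough.

\begin{fact}[\cite{benda,hm}]
A regular $\kappa>\omega$ is supercompact iff the following holds for every
first-order theory $T$ and type $p$: if, for club many
$T'\cup p'\in\cP_\kappa(T\cup p)$, some model of $T'$ omits $p'$, then some
model of $T$ omits $p$.
\end{fact}

Boney \cite[Theorem 3.5]{boney} replaced $\cP_\kappa\lambda$ by general index
sets $I$ and matched compactness for omitting types in $\bL_{\kappa,\kappa}$
with normal ultrafilters on $I$. This reaches the huge cardinals, whereas
ordinary compactness of logics stops at Vop\v{e}nka's Principle
\cite{makowsky}.

These results obtain the large cardinal from the diagram of a model of set
theory or of a power set algebra, with new constants whose type is left
undecided. They do not say which model-theoretic behavior is responsible for
the strength. To find out, we fix a complete first-order theory and let only
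the parameters and the types vary.

\begin{defin}\label{kappa-def}
Let $\kappa>\omega$ be regular. A complete theory $T$ is
\emph{$\kappa$-compact for type omission} iff the following holds for every
parameter set $A$ and every set $\Gamma$ of types over $A$. Suppose that, for
club many $t\in\cP_\kappa(A\cup\Gamma)$, some model containing $A\cap t$
omits $p\rest(A\cap t)$ for all $p\in\Gamma\cap t$. Then some model
containing $A$ omits all $p\in\Gamma$.
\end{defin}

The answer is given by the classical dividing lines of stability theory.

\begin{theorem}\label{main-thm}
Let $\kappa>\omega$ be regular.
\begin{enumerate}
\item Every countable $\omega$-stable theory is $\kappa$-compact for type
omission.
\item Every countable superstable theory is $\kappa$-compact for type
omission iff $\kappa$ is $\omega_1$-strongly compact. More generally, for
infinite $\mu<\kappa$, this holds for all superstable theories of size
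$\leq\mu$ iff $\kappa$ is $\mu^+$-strongly compact.
\item Every countable stable theory is $\kappa$-compact for type omission iff
every countable theory is, iff $\kappa$ is supercompact.
\end{enumerate}
\end{theorem}

We deduce this from a correspondence that holds for every index set $I$.
\begin{center}
\begin{tabular}{l|l}
All countable theories in the class are $I$-compact
 & iff $I$ carries an ultrafilter that is\\ \hline
$\omega$-stable & fine\\
superstable & fine and countably complete\\
stable & fine and normal
\end{tabular}
\end{center}
In each row a single theory already produces the ultrafilter. For the last
row it is the standard example of a stable, unsuperstable theory, that of
refining equivalence relations. This theory therefore characterizes huge and
$n$-huge cardinals (Corollary \ref{huge-cor}). Boney and Osinski
\cite[Question 4.7]{bo} ask whether first-order compactness for type omission
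suffices for hugeness. The corollary gives a positive answer for the
formulation used here; see also Remark \ref{bo-rem}.

The theorem does not decide the main open problem in the background, whether
strongly compact and supercompact cardinals are equiconsistent. It shows that
normality, which separates the two notions, is needed for type omission
precisely when one passes from the class of superstable theories to the class
of stable ones.

Stability was already known to affect type omission: Hrushovski and Shelah
\cite{hs} showed that the Hanf number for omitting types is smaller for
superstable theories than for stable ones. Our upper bound from a normal
ultrafilter is the argument of \cite[Remark 3.6]{boney}. Our lower bounds read
an ultrafilter off binary constraints on a product, an idea from graph
coloring \cite{gl}. Its closest use is by Feller and Holy \cite{fh}, who
characterize $\delta$-strongly compact cardinals by list colorings.

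Section \ref{prelim-sec} defines $I$-compactness and proves the coding lemma
behind all the lower bounds. Section \ref{ss-sec} treats $\omega$-stable and
superstable theories; its main result is Theorem \ref{ss-thm}. Section
\ref{stable-sec} treats stable theories and the random graph (Theorem
\ref{stable-thm}). Section \ref{lc-sec} derives the large cardinal
characterizations.

\section{Preliminaries}\label{prelim-sec}

Our references are \cite{kanamori} for large cardinals and \cite{shelah} for
stability. Theories are complete, first-order, possibly many-sorted, and have
infinite models. Parameter sets lie in a monster model $\fC$, and a
\emph{model} is an elementary submodel of $\fC$. A \emph{type} is any set of
formulas in a fixed finite tuple of variables. We write $p\rest B$ for the set
of formulas of $p$ whose parameters lie in $B$.

Throughout, $X$ is an infinite set and $I\subseteq\cP(X)$ is nonempty. Given an
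ultrafilter $U$ on $I$, ``almost all'' means all members of some set in $U$.
The ultrafilter is \emph{fine} iff each $x\in X$ belongs to almost all $s$. It
is \emph{normal} iff every function $f$ with $f(s)\in s$ for almost all $s$ is
almost constant.

\begin{defin}\label{problem-def}
A \emph{problem} over $X$ for $T$ is a triple $(A,\Gamma,\ell)$ such that
\begin{itemize}
\item $A$ is a parameter set and $\Gamma$ is a set of types over $A$;
\item $\ell$ assigns to each member of $A\cup\Gamma$ a finite subset of $X$,
its \emph{label}, and for $s\subseteq X$ we put
$A_s=\{a\in A\mid\ell(a)\subseteq s\}$; and
\item for $p\in\Gamma$ and finite $u\subseteq X$, only countably many
parameters of $p$ lie in $A_u$.
\end{itemize}
An \emph{$s$-solution} is a model that contains $A_s$ and omits $p\rest A_s$
for every $p\in\Gamma$ with $\ell(p)\subseteq s$. A \emph{solution} is an
$X$-solution. We say $T$ is \emph{$I$-compact} iff every problem that has an
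$s$-solution for each $s\in I$ has a solution.
\end{defin}

The third condition plays the role of the requirement in \cite{boney} that
each type be enumerated by $X$. It is automatic in the basic example, where
$X=A\cup\Gamma$ and $\ell(z)=\{z\}$.

We record two standard consequences of normality.

\begin{lemma}\label{normal-lem}
A fine, normal ultrafilter on $I$ is countably complete. Moreover, any function
that assigns to almost every $s$ a finite subset of $s$ is almost constant.
\end{lemma}

\begin{pf}
Fix distinct $x_n\in X$ for $n<\omega$. Suppose that almost every $s$ misses
some $x_n$, and let $n(s)$ be the least such $n$. By fineness, $n(s)>0$ almost
always. Normality applied to $s\mapsto x_{n(s)-1}$ makes $n(s)$ almost
constant, which contradicts fineness. So almost every $s$ contains all the
$x_n$, and normality makes every function into $\omega$ almost constant. For
the second claim, first fix the size of the finite set and then apply
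normality to each entry of an enumeration.
\end{pf}

The upper bounds use ultraproducts as follows. Let $U$ be a fine ultrafilter
on $I$, let $M_s$ be an $s$-solution of $(A,\Gamma,\ell)$ for each $s\in I$,
and put $M=\prod_sM_s/U$. Choose a representative $(c_s)_{s\in I}$ for each
$c\in M$. Every $a\in A$ lies in almost all $M_s$, so it defines an element of
$M$. By \L o\'s' Theorem this map is elementary, and we regard $M$ as a model
containing $A$. For formulas $\phi$ over $A$ and $\bar c\in M$, we then have
\begin{equation}\label{los}
\vDash\phi(\bar c)\quad\text{iff}\quad
\vDash\phi(\bar c_s)\text{ for almost all }s.\tag{$*$}
\end{equation}

The lower bounds use the next lemma. In it, realizing a type from $D(f,\xi)$
should be read as proposing $\xi$ for the limit of the function $f$.

\begin{lemma}\label{coding-lem}
Suppose that $\{0,1,2\}\subseteq\Lambda_s\subseteq\Lambda$ for $s\in I$, and
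let $F=\prod_{s\in I}\Lambda_s$. Let $(A,\Gamma,\ell)$ be a problem for $T$.
For $f\in F$ and $\xi\in\Lambda$, let $D(f,\xi)$ be a set of types, each of
which is over a countable subset of $A_u$ for some finite $u\subseteq X$.
Assume the following.
\begin{enumerate}
\item[(a)] For each $f\in F$, every solution realizes a type in
$\bigcup_{\xi\in\Lambda}D(f,\xi)$.
\item[(b)] For each $s\in I$, there is an $s$-solution $M_s$ such that, if
$q\in D(f,\xi)$ is over $A_s$ and is realized in $M_s$, then $\xi=f(s)$.
\end{enumerate}
If $T$ is $I$-compact, then $I$ carries a fine ultrafilter for which every
$f\in F$ is almost constant.
\end{lemma}

\begin{pf}
We enlarge $\Gamma$. Suppose that $q\in D(f,\xi)$ and $r\in D(g,\zeta)$, and
that there is a finite $u\subseteq X$ such that
\begin{itemize}
\item $q$ and $r$ are over $A_u$, and
\item no $s\in I$ satisfies $u\subseteq s$, $f(s)=\xi$, and $g(s)=\zeta$.
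\end{itemize}
Then add the type $q(\bar x)\cup r(\bar y)$, in disjoint variables, with one
such $u$ as its label. If $u\subseteq s\in I$, this type is over $A_s$, and
$M_s$ omits it by (b). So each $M_s$ is an $s$-solution of the enlarged
problem, which therefore has a solution $N$.

By (a), choose for each $f$ a value $v(f)$ and a type $q_f\in D(f,v(f))$ that
is realized in $N$. Put $E_f=\{s\in I\mid f(s)=v(f)\}$. Since $N$ realizes
$q_f(\bar x)\cup q_g(\bar y)$, that type was not added. Hence
\begin{equation}\label{meet}
\text{for all $f,g\in F$ and finite $u\subseteq X$, some
$s\in E_f\cap E_g$ includes $u$.}\tag{$**$}
\end{equation}

Let $U$ consist of the subsets of $I$ that include some $E_f$. By
\eqref{meet}, any two members of $U$ meet. A partition of $I$ into three
possibly empty pieces is given by some $f:I\to\{0,1,2\}$, and the nonempty set
$E_f$ is one of the pieces. So some piece is in $U$. In particular, $U$
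contains each subset of $I$ or its complement. If $Y,Z\in U$, then of the
pieces $Y\cap Z$, $Y\setminus Z$, and $I\setminus Y$, only the first can meet
both $Y$ and $Z$. So $Y\cap Z\in U$, and $U$ is an ultrafilter. It is fine by
\eqref{meet}, and each $f$ is constant on $E_f\in U$.
\end{pf}

\section{Type-omitting compactness in superstable theories}\label{ss-sec}

We first identify the theories for which fineness is enough. Note that $I$
carries a fine ultrafilter iff every finite subset of $X$ is included in a
member of $I$. If this fails at $u$, then no theory is $I$-compact: give the
type $\{x=x\}$ the label $u$.

\begin{prop}\label{fine-prop}
For countable $T$, the following are equivalent.
\begin{enumerate}
\item The isolated types are dense over every parameter set.
\item $T$ is $I$-compact for every $I$ that carries a fine ultrafilter.
\end{enumerate}
In particular, (2) holds if $T$ is $\omega$-stable.
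\end{prop}

\begin{pf}
$(1)\to(2)$: Let $(A,\Gamma,\ell)$ have an $s$-solution for each $s\in I$. By
(1), there is a model $N$ that is constructible, and hence atomic, over $A$.
Suppose that $\bar c\in N$ realizes $p\in\Gamma$, and let $\psi(\bar x,\bar a)$
isolate $\tp(\bar c/A)$. Take $s\in I$ including the labels of $p$ and of the
entries of $\bar a$. Every model containing $A_s$ realizes $\psi$, and so
realizes $p$. Thus there is no $s$-solution, a contradiction.

$(2)\to(1)$: Suppose that a consistent formula $\phi$ over $A$ belongs to no
isolated type. Then every consistent formula over $A$ that implies $\phi$ is
split by another formula over $A$. Closing under the parameters of such
splittings, we may assume that $A$ is countable. Let $X=\Gamma$ be the set of
complete types over $A$ containing $\phi$. Give each parameter the empty label
and each $p$ the label $\{p\}$. By the Omitting Types Theorem there is an
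$s$-solution for every finite $s$, but there is no solution.

Finally, $\omega$-stable theories satisfy (1), since formulas of minimal Morley
rank and degree isolate types.
\end{pf}

A superstable theory need not satisfy (1), and an ultraproduct of
$s$-solutions by a non-normal ultrafilter may realize types from $\Gamma$. We
will show that it nonetheless has an elementary submodel that omits them all.
The stability theory we need is the following.

\begin{fact}[{\cite[Chapters II and III]{shelah}}]\label{rank-fact}
Let $T$ be superstable. Shelah's rank $R^\infty$ assigns an ordinal to each
consistent formula and is monotone under implication. The rank of a complete
type is the least rank of a formula in it. If $C\subseteq B$, $q\in S(B)$, and
$R^\infty(q)=R^\infty(q\rest C)$, then $q$ does not fork over $C$. A complete
type has at most $2^{|T|}$ nonforking extensions over any given set.
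\end{fact}

\begin{lemma}\label{few-lem}
Let $T$ be superstable and let $\phi(x)$ be a consistent formula over $B$. Then
some consistent formula $\psi(x)$ over $B$ implies $\phi$ and belongs to at
most $2^{|T|}$ complete types over $B$.
\end{lemma}

\begin{pf}
Choose $\psi(x,\bar b)$ of least rank among the consistent formulas over $B$
that imply $\phi$. Let $q\in S(B)$ contain $\psi$. For $\chi\in q$, we have
$R^\infty(\chi)\geq R^\infty(\chi\wedge\psi)=R^\infty(\psi)$. So $q$ and
$q\rest\bar b$ both have rank $R^\infty(\psi)$, and $q$ does not fork over
$\bar b$. There are at most $2^{|T|}$ types over $\bar b$, each with at most
$2^{|T|}$ nonforking extensions to $B$.
\end{pf}

For an infinite cardinal $\mu$, let $T_\mu$ have two sorts $P$ and $Q$, a
function $\pi:P\to Q$, and unary predicates $R_i$ on $P$ for $i<\mu$. Write
$R_i^1$ for $R_i$ and $R_i^0$ for $\neg R_i$. The axioms say that $Q$ is
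infinite and that, for every finite partial function $e$ from $\mu$ to $2$,
every fiber of $\pi$ has an element satisfying $\bigwedge_iR_i^{e(i)}$. The
usual back-and-forth argument shows that $T_\mu$ is complete and eliminates
quantifiers. There are at most $|B|+2^\mu$ complete types over a set $B$, so
$T_\mu$ is superstable.

\begin{theorem}\label{ss-thm}
Let $\mu$ be an infinite cardinal. The following are equivalent.
\begin{enumerate}
\item $I$ carries a fine, $\mu^+$-complete ultrafilter.
\item Every superstable theory of size $\leq\mu$ is $I$-compact.
\item $T_\mu$ is $I$-compact.
\end{enumerate}
\end{theorem}

\begin{pf}
$(2)\to(3)$ is clear.

$(1)\to(2)$: Let $U$ be as in (1). Every function from $I$ to ${}^\mu2$ is
almost constant, because each of its $\mu$ coordinates is. So the same holds
for functions into any set of size $\leq2^\mu$.

Let $T$ be superstable with $|T|\leq\mu$, let $(A,\Gamma,\ell)$ have
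$s$-solutions $M_s$ for $s\in I$, and form $M=\prod_sM_s/U$. Call a finite
tuple $\bar c\in M$ \emph{steady} iff the function $s\mapsto\tp(\bar c_s/A)$
is almost constant. These types are computed in $\fC$, over all of $A$. By
\eqref{los}, the constant value must be $\tp(\bar c/A)$.

A steady tuple $\bar c$ realizes no $p\in\Gamma$. Otherwise $\bar c_s$ would
realize $p$ for almost all $s$, while $M_s$ omits $p\rest A_s$ whenever
$\ell(p)\subseteq s$.

Tuples from $A$ are steady. By Zorn's Lemma, there is a maximal set $B$ with
$A\subseteq B\subseteq M$ such that every finite tuple from $B$ is steady. It
is enough to prove the following.

\medskip\noindent{\bf Claim:} $B$ is a model.

We apply the Tarski-Vaught test. Let $\phi(x)$ be a consistent formula over
$B$. Take $\psi(x,\bar b)$ as in Lemma \ref{few-lem}, and let $c\in M$ satisfy
it. We show that $c\in B$.

Let $\bar d$ be any finite tuple from $B$ that extends $\bar b$, and put
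$$\Sigma=\{\tp(c'\bar d/A)\mid c'\in\fC\text{ and }\vDash\psi(c',\bar b)\}.$$
Since $\tp(c'/B)$ determines $\tp(c'\bar d/A)$, we have $|\Sigma|\leq2^\mu$.
Because $\bar d$ is steady, and by \eqref{los}, almost all $s$ satisfy
$$\tp(\bar d_s/A)=\tp(\bar d/A)\quad\text{and}\quad\vDash\psi(c_s,\bar b_s).$$
For such an $s$, an automorphism of $\fC$ over $A$ that sends $\bar d_s$ to
$\bar d$ shows that $\tp(c_s\bar d_s/A)\in\Sigma$. So this type is almost
constant, and $c\bar d$ is steady. As $\bar d$ was arbitrary, every finite
tuple from $B\cup\{c\}$ is steady. By maximality, $c\in B$. This proves the
Claim.\medskip

$(3)\to(1)$: We apply Lemma \ref{coding-lem} with $\Lambda=\Lambda_s=\mu$, so
that $F={}^I\mu$. Choose distinct classes $C_\xi\subseteq{}^\mu2$, for
$\xi<\mu$, of the relation of differing at only finitely many coordinates.
These are pairwise disjoint dense sets.

Let $M^*\vDash T_\mu$ have $Q=F$ and $P=F\times{}^\mu2$, where $\pi$ is the
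projection and $R_i(f,b)$ holds iff $b(i)=1$. Put $A=F$ and
\begin{align*}
q_{f,b}(x)&=\{\pi(x)=f\}\cup\{R_i^{b(i)}(x)\mid i<\mu\},\\
\Gamma&=\{q_{f,b}\mid f\in F\text{ and }
 b\notin\textstyle\bigcup_{\xi<\mu}C_\xi\},\\
D(f,\xi)&=\{q_{f,b}\mid b\in C_\xi\}.
\end{align*}
All labels are empty. A model containing $f$ realizes some $q_{f,b}$, so (a)
holds. For (b), let $M_s$ be the substructure of $M^*$ with $Q=F$ and
$P=\{(f,b)\mid b\in C_{f(s)}\}$. By density it satisfies $T_\mu$, so it is
elementary in $M^*$. It realizes $q_{f,b}$ iff $b\in C_{f(s)}$, which gives
(b).

The lemma yields a fine ultrafilter for which every function $I\to\mu$ is
almost constant. Such an ultrafilter is $\mu^+$-complete.
\end{pf}

The last argument is not special to $T_\omega$. Given a one-sorted relational
theory $T$, let $T^*$ be the theory of infinite families of models of $T$. Its
models consist of a map $\pi:P\to Q$, with $Q$ infinite, and a model of $T$ on
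each fiber; no relation holds across fibers. Playing Ehrenfeucht-Fra\"iss\'e
games fiber by fiber shows that $T^*$ is complete. It also shows that a partial
map is elementary if it fixes $Q$ and is elementary on each fiber. For theories
of this form, there is nothing between our first two levels.

\begin{prop}\label{gap-prop}
Let $T$ be countable and fail the conditions of Proposition \ref{fine-prop}. If
$T^*$ is $I$-compact, then $I$ carries a fine, countably complete ultrafilter.
\end{prop}

\begin{pf}
As before, there are a countable $B$ and a consistent formula over $B$ whose
set $S$ of completions over $B$ has no isolated member. By the Omitting Types
Theorem, choose countable models $N_n\supseteq B$ such that $N_n$ omits each
member of $S$ realized in an earlier $N_m$. The sets $S_n\subseteq S$ of types
realized in $N_n$ are then pairwise disjoint.

Let $\Lambda=\Lambda_s=\omega$. Let $M_s$ have $Q=F$ and fiber
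$\{f\}\times N_{f(s)}$ over $f$. All the $M_s$ give the same type to
$A=F\cup(F\times B)$, so we may regard them as models containing $A$. Let
$D(f,n)$ consist of the copies of the types in $S_n$ in the fiber over $f$.
Let $\Gamma$ consist of the copies of the types in $S\setminus\bigcup_nS_n$ in
all of these fibers. With empty labels, (a) and (b) of Lemma \ref{coding-lem}
hold.
\end{pf}

\section{Stable theories and beyond}\label{stable-sec}

By Lemma \ref{few-lem}, a model of a superstable theory can be built by choices
that each have at most $2^{|T|}$ outcomes. Once superstability is dropped, a
model can be forced to choose among arbitrarily many outcomes. This is what
turns completeness into normality.

Let $\Ttr$ have sorts $P$ and $Q_n$ for $n<\omega$, with functions
$\pi_n:P\to Q_n$ and $\rho_n:Q_{n+1}\to Q_n$. The axioms say that $Q_0$ is
infinite, each $\pi_n$ is onto, $\pi_n=\rho_n\circ\pi_{n+1}$, and every fiber
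of $\rho_n$ is infinite. This is the theory of countably many refining
equivalence relations with infinite splitting, together with sorts for their
classes. It is well known to be complete, to eliminate quantifiers, and to be
stable but not superstable.

\begin{theorem}\label{stable-thm}
The following are equivalent.
\begin{enumerate}
\item $I$ carries a fine, normal ultrafilter.
\item Every countable theory is $I$-compact.
\item Every countable stable theory is $I$-compact.
\item $\Ttr$ is $I$-compact.
\item The theory of the random graph is $I$-compact.
\end{enumerate}
\end{theorem}

\begin{pf}
The implications $(2)\to(3)\to(4)$ and $(2)\to(5)$ are clear.

$(1)\to(2)$: Let $U$ be as in (1), let $(A,\Gamma,\ell)$ have $s$-solutions
$M_s$, and form $M=\prod_sM_s/U$. Fix $p\in\Gamma$ and $\bar c\in M$. For
almost all $s$, some $\phi_s\in p\rest A_s$ is false of $\bar c_s$. The labels
of the parameters of $\phi_s$ have as their union a finite subset of $s$. By
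Lemma \ref{normal-lem}, this is almost always the same set $u$. Now
$p\rest A_u$ is countable and $U$ is countably complete, so $\phi_s$ is almost
always the same formula $\phi$. By \eqref{los}, $\bar c$ does not satisfy
$\phi$. Thus $M$ is a solution.\medskip

For the remaining implications, assume that $X$ is disjoint from $\omega$, and
put
$$\Lambda=\omega\cup X,\qquad\Lambda_s=\omega\cup s,\qquad
F=\prod_{s\in I}\Lambda_s.$$
An ultrafilter for which every $f\in F$ is almost constant is normal. Indeed,
if $h(s)\in s$ almost always, then resetting $h$ to $0$ elsewhere gives a
member of $F$. So in each case it suffices to meet the hypotheses of Lemma
\ref{coding-lem}.\medskip

$(4)\to(1)$: Let $M^*\vDash\Ttr$ have $Q_n=F\times{}^n\Lambda$ and
$P=F\times{}^\omega\Lambda$, with the restriction maps. Let
$A=F\times{}^{<\omega}\Lambda$, and give $(f,\eta)$ the label
$\ran(\eta)\cap X$. Then $A_s=F\times{}^{<\omega}(\omega\cup s)$. For $f\in F$
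and infinite $Z\subseteq\omega$, put
$$p_{f,Z}(x)=\{\pi_0(x)=(f,\emptyset)\}\cup
\{\pi_{n+2}(x)\neq(f,\eta^\frown\langle\xi,\xi\rangle)
\mid n\in Z,\ \eta\in{}^n\Lambda,\ \xi\in\Lambda\}.$$
Let $\Gamma$ consist of these types, with empty labels. For finite $u$, the
parameters of $p_{f,Z}$ in $A_u$ lie in the countable set
$\{f\}\times{}^{<\omega}(\omega\cup u)$. So this is a problem. Let $D(f,\xi)$
consist of the types
$$q_{f,b}(x)=\{\pi_n(x)=(f,b\rest n)\mid n<\omega\},$$
where $b\in{}^\omega\Lambda$ is eventually equal to $\xi$. Such a $b$ has
finite range, so $q_{f,b}$ is over a countable subset of $A_u$ for the finite
set $u=\ran(b)\cap X$.

For (a), let $N$ be a solution and $f\in F$. Pick $c\in N$ with
$\pi_0(c)=(f,\emptyset)$. Let $Z$ be the set of $n$ such that $\pi_{n+2}(c)$ is
not a member of $A$ of the form $(f,\eta^\frown\langle\xi,\xi\rangle)$. If $Z$
were infinite, then $c$ would realize $p_{f,Z}$. So $Z$ is finite. Since the
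$\pi_n(c)$ cohere under the maps $\rho_n$, there is $b\in{}^\omega\Lambda$ with
$\pi_n(c)=(f,b\rest n)$ for all $n$. Moreover, $b(n)=b(n+1)$ for $n\notin Z$.
Thus $b$ is eventually constant, and $c$ realizes $q_{f,b}$.

For (b), let $M_s$ be the substructure of $M^*$ consisting of $A_s$ and all
$(f,b)$ such that $b\in{}^\omega\Lambda_s$ is eventually equal to $f(s)$. It
satisfies $\Ttr$, so it is elementary in $M^*$. Let $(f,b)\in M_s$ and let $Z$
be infinite. For large $n\in Z$, the node $(f,b\rest(n+2))$ lies in $A_s$ and
ends in a repeated value. So $M_s$ omits $p_{f,Z}\rest A_s$, and it is an
$s$-solution. If it realizes $q_{f,b}$, then $(f,b)\in M_s$, and so the
eventual value of $b$ is $f(s)$.\medskip

$(5)\to(1)$: Write $R$ for the edge relation. Let $A$ be an edgeless set of
distinct vertices $w_k$ and $a_{m,f,\xi}$, for $k,m<\omega$, $f\in F$, and
$\xi\in\Lambda$. Each $w_k$ has the empty label, and $a_{m,f,\xi}$ has the
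label $\{\xi\}\cap X$. Choose pairwise disjoint dense sets
$C_m\subseteq{}^\omega2$, none containing the zero sequence. For
$b\in{}^\omega2$, let $t_b(x)$ be the type saying, for each $k$, that
$R(x,w_k)$ holds iff $b(k)=1$. Let $\Gamma$ consist of the following types,
with empty labels:
\begin{itemize}
\item $t_b(x)$, for nonzero $b\notin\bigcup_mC_m$;
\item $t_b(x)\cup\{\neg R(x,a_{m,f,\xi})\mid\xi\in\Lambda\}$, for $m<\omega$,
$b\in C_m$, and $f\in F$.
\end{itemize}
This is a problem. Put
$$D(f,\xi)=\{t_b(x)\cup\{R(x,a_{m,f,\xi})\}\mid m<\omega,\ b\in C_m\}.$$
A solution has a vertex adjacent to $w_0$. That vertex realizes $t_b$ for some
$b$ in some $C_m$, and so, for each $f$, it is adjacent to some $a_{m,f,\xi}$.
This gives (a).

For (b), build $M_s$ from $A$ in $\omega$ rounds. In each round, add one vertex
for each pair $V_0,V_1$ of disjoint finite sets of earlier vertices, as follows.
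Choose $m$ such that no $a_{m,f,\xi}$ is in $V_0\cup V_1$. Choose $b\in C_m$
such that $b(k)=i$ whenever $w_k\in V_i$. Join the new vertex exactly to
$$V_1\cup\{w_k\mid b(k)=1\}\cup\{a_{m,f,f(s)}\mid f\in F\}.$$
The resulting graph satisfies the extension axioms, so by quantifier
elimination we may regard it as a model containing $A$. The vertices of $A$
realize $t_b$ for the zero sequence $b$. Every other vertex realizes $t_b$ for
some $b$ in a unique $C_m$, and it is adjacent to $a_{m,f,\xi}$ iff $\xi=f(s)$.
Since $a_{m,f,f(s)}\in A_s$, the model $M_s$ is an $s$-solution and (b) holds.
\end{pf}

\section{Large cardinals and omitting types}\label{lc-sec}

It remains to specialize the index set. We first connect Definitions
\ref{kappa-def} and \ref{problem-def}.

\begin{lemma}\label{club-lem}
Let $\kappa>\omega$ be regular. Then $T$ is $\kappa$-compact for type omission
iff $T$ is $I$-compact for every infinite $X$ and every club
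$I\subseteq\cP_\kappa X$.
\end{lemma}

\begin{pf}
From right to left, take $X=A\cup\Gamma$ and $\ell(z)=\{z\}$. If this $X$ is
finite, then it belongs to every club and there is nothing to prove.

From left to right, let $(A,\Gamma,\ell)$ have an $s$-solution $M_s$ for each
$s\in I$. Fix a large regular $\theta$. Club many $Y\in\cP_\kappa H(\theta)$
are elementary in $H(\theta)$, have the problem as an element, and satisfy
$s:=Y\cap X\in I$. Fix such a $Y$. Members of $(A\cup\Gamma)\cap Y$ have their
labels included in $s$.

Let $p\in\Gamma\cap Y$. For finite $u\subseteq s$, the set of parameters of $p$
in $A_u$ is a countable element of $Y$, and hence a subset of $Y$. So
$p\rest A_s=p\rest(A\cap Y)$. Thus $M_s$ contains $A\cap Y$ and omits
$p\rest(A\cap Y)$ for all $p\in\Gamma\cap Y$. The traces on $A\cup\Gamma$ of
these $Y$ include a club, so the problem has a solution.
\end{pf}

Following Bagaria and Magidor \cite{bm}, $\kappa$ is \emph{$\delta$-strongly
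compact} iff every $\kappa$-complete filter extends to a $\delta$-complete
ultrafilter. We also use the standard translation between normal ultrafilters
and embeddings; Lemma \ref{normal-lem} supplies the well-foundedness.

\begin{fact}[{see \cite[Sections 22 and 24]{kanamori}}]\label{emb-fact}
A set $I\subseteq\cP(\lambda)$ carries a fine, normal ultrafilter iff there is
an elementary $j:V\to\cM$, with $\cM$ transitive, such that
${}^\lambda\cM\subseteq\cM$ and $j''\lambda\in j(I)$.
\end{fact}

Suppose here that $\kappa\leq\lambda$ and that every $s\in I$ has
$s\cap\kappa\in\kappa$. Then $j''\kappa=j''\lambda\cap j(\kappa)$ is an ordinal
below $j(\kappa)$, so $\crit j=\kappa$.

\begin{pf}[Proof of Theorem \ref{main-thm}]
We use Lemma \ref{club-lem} throughout. Every club carries a fine ultrafilter,
so (1) follows from Proposition \ref{fine-prop}.

For (2), suppose that $\kappa$ is $\mu^+$-strongly compact. The club filter on
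$\cP_\kappa X$ is $\kappa$-complete, so it extends to a $\mu^+$-complete
ultrafilter. This ultrafilter is fine, and Theorem \ref{ss-thm} applies.
Conversely, suppose that $T_\mu$ is $\kappa$-compact for type omission, and let
$X$ be a $\kappa$-complete filter. We may assume that $X$ is infinite, since
otherwise it is principal. Theorem \ref{ss-thm} gives a fine, $\mu^+$-complete
ultrafilter $U$ on $\cP_\kappa X$. Choose $z_s\in\bigcap s$ for each nonempty
$s\in\cP_\kappa X$. The image of $U$ under $s\mapsto z_s$ is a
$\mu^+$-complete ultrafilter extending $X$.

For (3), if $\kappa$ is supercompact, then each $\cP_\kappa X$ carries a fine,
normal ultrafilter that contains every club. So Theorem \ref{stable-thm}
applies to every countable theory. Conversely, suppose that $\Ttr$ is
$\kappa$-compact for type omission, and let $\lambda\geq\kappa$. By Theorem
\ref{stable-thm}, the club $\{s\in\cP_\kappa\lambda\mid s\cap\kappa\in\kappa\}$
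carries a fine, normal ultrafilter. The embedding of Fact \ref{emb-fact} then
has $\crit j=\kappa$ and $\lambda<j(\kappa)$. So $\kappa$ is
$\lambda$-supercompact.
\end{pf}

\begin{cor}
A measurable cardinal $\kappa$ is strongly compact iff every superstable theory
of size $<\kappa$ is $\kappa$-compact for type omission.
\end{cor}

\begin{pf}
The forward direction follows from Theorem \ref{main-thm}. For the converse we
use the argument of Menas \cite{menas}. Given $\lambda\geq\kappa$, take a fine,
$\mu^+$-complete ultrafilter $U_\mu$ on $\cP_\kappa\lambda$ for each infinite
cardinal $\mu<\kappa$. If $D$ is a normal measure on $\kappa$, then
$\{Y\mid\{\mu\mid Y\in U_\mu\}\in D\}$ is a fine, $\kappa$-complete
ultrafilter.
\end{pf}

\begin{cor}\label{huge-cor}
Let $n\geq1$, let $\omega<\kappa=\lambda_0<\dots<\lambda_n$ be cardinals, and
put
$$I=\{s\subseteq\lambda_n\mid s\cap\kappa\in\kappa\text{ and }
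\otp(s\cap\lambda_{i+1})=\lambda_i\text{ for all }i<n\}.$$
The following are equivalent.
\begin{enumerate}
\item $\kappa$ is $n$-huge with targets $\lambda_1,\dots,\lambda_n$.
\item $\Ttr$ is $I$-compact.
\item The theory of the random graph is $I$-compact.
\end{enumerate}
\end{cor}

\begin{pf}
For $j:V\to\cM$ with ${}^{\lambda_n}\cM\subseteq\cM$, the statement
$j''\lambda_n\in j(I)$ says exactly that $\crit j=\kappa$ and
$j(\lambda_i)=\lambda_{i+1}$ for $i<n$. Apply Fact \ref{emb-fact} and Theorem
\ref{stable-thm}.
\end{pf}

No countable superstable theory can play this role. Take $n=1$ and $\lambda_1$
regular, and suppose that $\kappa$ is strongly compact. Every member of
$\cP_\kappa\lambda_1$ is included in a member of $I$. Choosing such an
extension for each member carries a fine, $\kappa$-complete ultrafilter to one
on $I$. So all countable superstable theories are $I$-compact, whether or not
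$\kappa$ is huge.

\begin{remark}\label{bo-rem}
{\rm Restricting to sets with $s\cap\kappa\in\kappa$ also removes infinitary
logic from Boney's original formulation. In the terminology of \cite{boney},
these sets contain a strong $\kappa$-club $J$ in any $\kappa$-robust $I$. The
proof of \cite[Theorem 3.5, $(1)\to(3)$]{boney} uses $\bL_{\kappa,\omega}$ only
to get $\kappa$-completeness. Run in first-order logic with the structure built
on $J$, it gives a fine, normal ultrafilter on $J$. This ultrafilter is
$\kappa$-complete by the observation after Fact \ref{emb-fact}.}
\end{remark}

Magidor's identity crisis shows that the second and third levels can come
apart completely.

\begin{cor}
If a strongly compact cardinal is consistent, then so is the following: all
countable superstable theories are $\kappa$-compact for type omission at every
sufficiently large regular $\kappa$, while $\Ttr$ is $\kappa$-compact for type
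omission at no $\kappa$.
\end{cor}

\begin{pf}
By \cite{magidor}, it is consistent that the first measurable cardinal is
strongly compact. If that model has a supercompact cardinal, pass to $V_\delta$
for the least one $\delta$. The result has a strongly compact cardinal and no
supercompact cardinal. Apply Theorem \ref{main-thm}.
\end{pf}

Our equivalences concern classes of theories, and Proposition \ref{gap-prop}
suggests that individual theories may fall into the same three levels.

\begin{question}
Let $T$ be a countable theory. Must the statement ``$T$ is $\kappa$-compact for
type omission for some $\kappa$'' be provable in ZFC, equivalent to the
existence of an $\omega_1$-strongly compact cardinal, or equivalent to the
existence of a supercompact cardinal?
\end{question}

\begin{thebibliography}{Mag76}

\bibitem[BM14]{bm} J. Bagaria and M. Magidor, \emph{Group radicals and strongly
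compact cardinals}, Trans. Amer. Math. Soc. \textbf{366} (2014), 1857--1877.

\bibitem[Ben78]{benda} M. Benda, \emph{Compactness for omitting of types}, Ann.
Math. Logic \textbf{14} (1978), 39--56.

\bibitem[Bon20]{boney} W. Boney, \emph{Model theoretic characterizations of
large cardinals}, Israel J. Math. \textbf{236} (2020), 133--181;
arXiv:1708.07561.

\bibitem[BO25]{bo} W. Boney and J. Osinski, \emph{Model-theoretic
characterizations of large cardinals (Re)${}^2$visited}, arXiv:2505.15574.

\bibitem[FH26]{fh} R. Feller and P. Holy, \emph{Large cardinal
characterizations via compactness for list colourings}, arXiv:2608.20883.

\bibitem[GL74]{gl} D. Greenwell and L. Lov\'asz, \emph{Applications of product
colouring}, Acta Math. Acad. Sci. Hungar. \textbf{25} (1974), 335--340.

\bibitem[HM22]{hm} Y. Hayut and M. Magidor, \emph{Subcompact cardinals, type
omission, and ladder systems}, J. Symb. Log. \textbf{87} (2022);
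arXiv:2003.02589.

\bibitem[HS91]{hs} E. Hrushovski and S. Shelah, \emph{Stability and omitting
types}, Israel J. Math. \textbf{74} (1991), 289--321.

\bibitem[Kan03]{kanamori} A. Kanamori, \emph{The higher infinite}, second ed.,
Springer, 2003.

\bibitem[Mag76]{magidor} M. Magidor, \emph{How large is the first strongly
compact cardinal? or A study on identity crises}, Ann. Math. Logic \textbf{10}
(1976), 33--57.

\bibitem[Mak85]{makowsky} J. A. Makowsky, \emph{Vop\v{e}nka's principle and
compact logics}, J. Symb. Log. \textbf{50} (1985), 42--48.

\bibitem[Men74]{menas} T. K. Menas, \emph{On strong compactness and
supercompactness}, Ann. Math. Logic \textbf{7} (1974/75), 327--359.

\bibitem[She90]{shelah} S. Shelah, \emph{Classification theory and the number
of nonisomorphic models}, second ed., North-Holland, 1990.

\end{thebibliography}
\end{document}
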